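\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\BS{\mathbf S}
\def\BF{\mathbf F}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cZ{\mathcal Z}
\def\fR{\mathfrak R}
\def\fS{\mathfrak S}
\def\dd{\partial}
\def\fix{\mathbf{Fix}(\sigma)}
\def\HB{H^{\mathrm{BM}}}
\newcommand{\cmod}[1]{\overline{M}_{#1}(\C)}
\newcommand{\rmod}[1]{\overline{M}^{\sigma}_{#1}(\R)}
\newcommand{\kl}[2]{\langle #1\,|\,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Normal strata and the graph homology of\\ real moduli spaces of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
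\maketitle

\begin{abstract}
We give a short proof that the integral homology of the moduli space
$\rmod{\BS}$ of stable real curves of genus zero is the homology of a graph
complex generated by its strata, for every involution $\sigma$ of the labels.
This theorem was stated by Ceyhan. His relations need a correction: as printed,
they give the wrong Euler characteristic for six labels. The theorem holds with
his generators and differential when one imposes Keel's relations at every
vertex. The proof exhibits a complex of honest chains which is
quasi-isomorphic both to the graph complex and to the chain complex of the
moduli space.
\end{abstract}

\section{Introduction}

\subsection*{Real curves with permuted labels}
Fix a finite set $\BS$ with at least three elements and an involution $\sigma$
of $\BS$. Complex conjugation, followed by relabeling by $\sigma$, is a real
structure on the space $\cmod{\BS}$ of stable curves of genus zero. Its real
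part
\[
X=\rmod{\BS}
\]
is a closed manifold of dimension $|\BS|-3$, divided into strata which are
indexed by decorated trees. For $\sigma=\mathrm{id}$ the strata are cells
\cite{de,ka}, but in general they are not. The main theorem of Ceyhan's paper
\cite{c2} says that they still compute $H_*(X;\Z)$, once explicit relations are
imposed on them.

\subsection*{The graph complex}
Let $\cF$ be the free abelian group on the strata, with the differential that
inserts a real edge. Any four flags at a vertex of a tree give a Keel relation
among the trees obtained by inserting a conjugate pair of edges. Let $I$ be the
span of these relations, and put $\cG=\cF/I$.

\smallskip\noindent
{\bf Theorem.} {\it For every $\sigma$, we have $H_*(X;\Z)\cong H_*(\cG)$.}
\smallskip

The generators, the differential and the relations at non-real vertices are
those of \cite{c2}. The relations at real vertices are different, and a change
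is unavoidable. {\it With the relations printed in \cite{c2} the theorem is
false}, both when $\sigma$ has fixed points and when it has none. We show this
in Examples \ref{ex1} and \ref{ex2} by counting ranks. What we prove is
therefore the corrected statement, for all $\sigma$ and over $\Z$. When
$\sigma$ has a fixed point, we also show that Ceyhan's Cardy relations may be
used at the real vertices, provided that only a suitable independent subfamily
is imposed (Theorem \ref{thm_cardy}).

\subsection*{Comparison with earlier work}
The argument in \cite{c2} applies a forgetful map to all of $X$. It classifies
the fibers over each stratum and follows the differentials of two nested
spectral sequences. Here the forgetful map is used only where the real nodes do
not change, so that its fibers are simply connected. This gives a basis of
{\it normal strata}. Normality is a condition on the non-real components alone,
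and the differential does not touch those components. The normal strata
therefore span a complex of chains on $X$, and no higher differential or
extension problem has to be examined.

Several ingredients have earlier sources. The recursion by a forgetful map is
modeled on Keel's \cite{ke}, and for complex curves it recovers the additive
presentation of Kontsevich and Manin \cite{km}. Our normal trees are a variant
of the basis of $H_*(\cmod{\BS})$ found by Dotsenko and Khoroshkin \cite{dk};
see also \cite[Proposition 2.6]{do}. The open parts of Section \ref{sec_open}
appear in \cite{c2}, in the study of the fundamental group. Among later results,
the case $\sigma=\mathrm{id}$ is treated in \cite{ehkr,ra}. For $\sigma$ without
fixed points, Chen, Georgieva and Zinger \cite{cgz} determine the rational
cohomology ring by a Keel-type induction through blowups. The note \cite{zi}
surveys what is known. We have not found another proof of the graph complex
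theorem in the literature.

\subsection*{Plan of the paper}
Section \ref{sec_strata} recalls the strata and defines the relations. Section
\ref{sec_open} computes the homology of the loci on which the real nodes are
fixed. The theorem is proved in Section \ref{sec_graph}. Section
\ref{sec_printed}, which is not needed for the proof, discusses the relations
of \cite{c2}.

\subsection*{Notation and conventions}
All coefficients are in $\Z$, and $\HB_*$ is Borel--Moore homology. We write
$\fix$ for the fixed set of $\sigma$, and $\BF(v)$ for the set of flags (tails
and half-edges) at a vertex $v$. A bar denotes conjugation of labels, flags and
edges. References to \cite{c2} are to the arXiv version dated June 21, 2007. No
result of that paper is used.

\section{Strata and Keel relations}\label{sec_strata}

\subsection{Real curves and their trees}
We recall the standard description of the strata \cite{kn,c1}. The real
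structure of a curve $\Sigma\in X$ acts on its dual tree. A vertex, flag or
edge is {\it real} if it is fixed. There are three types of curves:
\begin{itemize}
\item {\it type 1}: $\Sigma(\R)$ is a tree of circles, each of which cuts a real
component into two {\it halves};
\item {\it type 2}: $\Sigma(\R)$ is empty, and there is one real vertex and no
real edge;
\item {\it type 3}: $\Sigma(\R)$ is a single node, and there is one real edge
and no real vertex.
\end{itemize}
Only type 1 occurs if $\fix\neq\emptyset$. In types 1 and 2, the non-real
vertices form rooted trees attached to the real vertices. We call these trees
{\it bubbles}.

A {\it stratum} is a connected component of the locus with a given dual tree.
It is specified by the tree, the type and, at each real vertex of type 1, the
cyclic order of the real flags and the distribution of the other flags between
the halves, up to reflection. These data are the u-planar trees of
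\cite{c1,c2}. A stratum is an orientable semialgebraic manifold whose
codimension is its number of edges.

The boundary of $\cmod{\BS}$ has normal crossings. Hence $X$ has the following
coordinates transverse to a stratum: a real coordinate $t_e$ for each real edge
$e$, and a complex coordinate $u_e$ for each non-real edge, with
$u_{\bar e}=\overline{u_e}$. A node persists exactly where its coordinate
vanishes.

\subsection{Strata as chains}
Triangulate $X$ so that all strata are unions of open simplices
\cite[Theorem 9.2.1]{bcr}. Identify an oriented stratum $C$ with the sum of its
top-dimensional simplices, so that reversing the orientation changes the sign.
The local coordinates show that
\[
\dd C=\sum\pm C',
\]
where $C'\subset\overline C$ has one more real edge than $C$, and there is one
term for each side from which $C$ approaches $C'$. So the strata span a
subcomplex $\cF$ of the simplicial chain complex $C_*(X)$.

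\subsection{The relations}
Let $C$ be an oriented stratum, $v$ a vertex of its tree, and $A\subset\BF(v)$.
At most one stratum in $\overline C$ is obtained by inserting at $v$ a non-real
edge $e$ that separates $A$ from its complement, together with the conjugate
edge $\bar e$. Call it $C\cdot A$, and put $C\cdot A=0$ if there is none. The
orientation of $C$ extends across $C\cdot A$, and the complex normal coordinate
$u_e$ then orients $C\cdot A$.

At a non-real vertex, $C\cdot A\ne0$ exactly when $A$ and its complement both
have at least two elements. At a real vertex, the condition is that one of
these two sets, say $J$, can move onto a bubble. This means that $|J|\ge2$,
$J\cap\bar J=\emptyset$, $J\cup\bar J\neq\BF(v)$ and, in type 1, that $J$ lies
in one half.

\begin{defn}
For distinct flags $a,b,c,d$ at $v$, put
\[
\kl{ab}{cd}_C=\sum_{a,b\in A,\ \ c,d\notin A}C\cdot A .
\]
The {\it Keel relations} are the elements $\kl{ab}{cd}_C-\kl{ac}{bd}_C$. They
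span $I\subset\cF$, and we set $\cG=\cF/I$.
\end{defn}

We will see in Section \ref{sec_graph} that $\dd I\subset I$.

\section{Homology of the open parts}\label{sec_open}

\subsection{Blocks}
Let $X_p\subset X$ be the closed set of curves with at least $p$ real nodes. An
{\it open part} is a connected component $O$ of some $X_p\setminus X_{p+1}$.
Cutting at the real nodes writes $O$ as a product of {\it blocks}, which are of
three kinds:
\begin{itemize}
\item {\it disc blocks}: open parts formed by type 1 curves with no real node;
\item {\it type 2 blocks}: spaces of all type 2 curves with a given set of labels;
\item {\it complex blocks}: the spaces $\cmod{K\cup\{\infty\}}$.
\end{itemize}
An open part of type 3 is a single complex block, obtained by keeping one of
the two conjugate sides of the real node. The {\it root} of a curve in a block
is its real vertex, or the vertex that carries $\infty$. The {\it size} of a
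block is its number of conjugate pairs of tails, or $|K|$.

Let $P$ be a product of blocks. Write $\cG(P)$ for the group generated by the
oriented strata of $P$ modulo Keel relations. (In a complex block, edges are
inserted without conjugates.) Every relation involves one vertex only, so
$\cG(P\times Q)=\cG(P)\otimes\cG(Q)$.

The closure $\widehat C$ in $P$ of an oriented stratum $C$ is an oriented
submanifold, because $\widehat C\setminus C$ has codimension two. The
fundamental classes of these closures define a map
\begin{equation}\label{eq_class}
\cG(P)\longrightarrow\HB_*(P).
\end{equation}
To see that the relations hold, recall that the boundary divisors of
$\cmod{\BF(v)}$ separating $a,b$ from $c,d$ add up to the pullback of a point
of $\cmod{\{a,b,c,d\}}=\mathbb P^1(\C)$. The natural map
$\widehat C\to\cmod{\BF(v)}$ is transverse to the divisor indexed by $A$, with
preimage the closure of $C\cdot A$. So $\kl{ab}{cd}_C$ and $\kl{ac}{bd}_C$ are
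Poincar\'e dual to the same class in $H^2(\widehat C)$.

\subsection{Normal strata}
Number the conjugate pairs of tails, or the elements of $K$. The
{\it children} of a non-real vertex are its flags other than the one that leads
towards the real vertices or towards $\infty$. The {\it index} of a child is the
least number of a tail reached through it. A non-real vertex other than the
root is {\it binary} if it has exactly two children.

\begin{defn}
Consider a stratum of type 1, or a stratum of a complex block. A binary vertex
is {\it good} if its parent is not real and both of its children have smaller
index than all of its siblings. The stratum is {\it normal} if all its binary
vertices are good.
\end{defn}

\begin{prop}\label{prop_blocks}
Let $P$ be a product of blocks.

(a) The map \eqref{eq_class} is an isomorphism of free abelian groups.

(b) If each factor is a complex block or a disc block with a real tail, then
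the normal strata form a basis of $\cG(P)$.
\end{prop}

The proof is an induction on the size. We first describe the geometry of one
step.

\subsection{Forgetting a point}\label{sec_forget}
Let $P^*$ be a block and $s$ its tail of largest number. Suppose that at least
three tails remain when $s$, and $\bar s$ if present, are deleted. Let $P$ be
the resulting smaller block.

Forgetting these tails creates a real node only on the closed set
$Z\subset P^*$ where the root is real and has just four flags
$s,\bar s,f,\bar f$. The set $Z$ is empty if $P^*$ is complex or has a real
tail. Otherwise it is a disjoint union of products of two smaller blocks.

Put $U=P^*\setminus Z$. A point of $U$ is determined by a curve $\Sigma\in P$
and the position of $s$ on it. So the forgetful map $\pi\colon U\to P$ is a
family of curves, whose fiber we denote by $\Sigma^+$. For type 2 and complex
blocks, $\Sigma^+=\Sigma$. For a disc block, $\Sigma^+$ is the component of
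$\Sigma\setminus\Sigma(\R)$ that contains $s$, an open disc with trees of
spheres attached.

Let $J$ run over the sets of tails which, for some $\Sigma$, are the
descendants of a non-root vertex $v_J$ of $\Sigma^+$. The locus where $v_J$
exists is a closed submanifold
\[
D_J\cong P/J\times\cmod{J\cup\{\infty\}}
\]
of $P$. Here $P/J$ is the block in which $J$ is replaced by one tail, numbered
by the least number in $J$. Let $V_J\subset U$ be the locus where $s$ lies on
$v_J$ or on one of its descendants. It is a closed cooriented submanifold of
codimension two, and it maps onto $D_J$.

If $P$ is not a disc block, we also fix a tail $t$, with $t=\infty$ for a
complex block. Let $V_t\cong P$ be the section where $s$ meets $t$.

\begin{lem}\label{lem_leray}
Pullback to $U$, and pullback to $V_J$ or $V_t$ followed by the Gysin map, give
an isomorphism
\[
H^*(P)\oplus\bigoplus_J H^{*-2}(D_J)\oplus H^{*-2}(P)\xrightarrow{\ \cong\ }H^*(U).
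\]
The last summand is omitted for a disc block.
\end{lem}

\begin{proof}
The map is induced by a morphism in the derived category of sheaves on $P$,
\[
\Z_P\oplus\bigoplus_J\Z_{D_J}[-2]\oplus\Z_P[-2]\longrightarrow R\pi_*\Z_U ,
\]
so it suffices to compare stalks. By proper base change, the stalk on the right
is $H^*(\Sigma^+)$. For a disc block, one first adds the boundary circles of
the fibers; this makes $\pi$ proper and does not change $R\pi_*\Z$.

We have $H^0(\Sigma^+)=\Z$ and $H^1(\Sigma^+)=0$, and $H^2(\Sigma^+)$ has one
basis element $\delta_v$ for each sphere $v$. Put $\delta_v=0$ if $v$ is the
disc. For $\Sigma\in D_J$, the class of $V_J$ restricts to
$\delta_w-\delta_{v_J}$, where $w$ is the parent of $v_J$. Indeed,
$\pi^{-1}(D_J)$ has degree zero on each sphere, and it consists of $V_J$ and a
second component meeting $V_J$ transversally at the node between $v_J$ and $w$.
The class of $V_t$ restricts to $\delta_v$, where $v$ carries $t$. Since the
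dual graph is a tree, these classes form a basis of $H^2(\Sigma^+)$.
\end{proof}

\subsection{Homology of the blocks}

\begin{proof}[Proof of Proposition \ref{prop_blocks}]
By the K\"unneth formula it suffices to treat one block $P^*$, assuming the
result for products of smaller blocks. If $P^*$ has size zero, or if the
deletion in Section \ref{sec_forget} leaves fewer than three tails, then $P^*$
is a single stratum and a cell. There is nothing to prove in that case.
Otherwise we use the notation of Section \ref{sec_forget}.

Let $C$ be an oriented stratum of $P$. For a vertex $v$ of $\Sigma^+$, let
$C(v)$ be the stratum on which $s$ is a non-special point of $v$, oriented by
means of the complex structure of $v$. For a flag $f$, let $C(f)$ be the
stratum on which $s$ has met the special point $f$, oriented like $C$. We put
$C(f)=0$ if that point is not in $\Sigma^+$. Every stratum of $U$ has one of
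these two forms. Let $\cG(U)$ be the quotient of $\cG(P^*)$ by the strata in
$Z$.

\smallskip\noindent{\it Step 1: the maps of Lemma \ref{lem_leray} on strata.}
Under Poincar\'e duality, these maps are given by
\[
\alpha(C)=\sum_v C(v),\qquad
\alpha_J(C)=\sum_{v\le v_J}C(v)\quad(C\subset D_J),\qquad
\beta(C)=C(t),
\]
where $v\le v_J$ means that $v$ is $v_J$ or a descendant of it. Up to strata in
$Z$, we have
\[
\alpha\bigl(\kl{ab}{cd}_C\bigr)=\sum_v\kl{ab}{cd}_{C(v)} .
\]
Indeed, both sides list the ways to insert an edge separating $a,b$ from $c,d$
and to place $s$ on a vertex. The order of the two operations does not affect
orientations, since both involve a complex coordinate. In the same way,
$\alpha_J$ and $\beta$ take relations to sums of relations. We obtain
\[
\Psi\colon\ \cG(P)\oplus\bigoplus_J\cG(D_J)\oplus\cG(P)\longrightarrow\cG(U),
\]
again without the last summand for a disc block. By induction and Lemma
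\ref{lem_leray}, the composite of $\Psi$ with $\cG(U)\to\HB_*(U)$ is an
isomorphism.

\smallskip\noindent{\it Step 2: $\Psi$ is onto.}
The image contains every $C(v)$, because
\begin{equation}\label{eq_triang}
C(v_J)=\alpha_J(C)-\sum_{J'}\alpha_{J'}(C),\qquad
C(\mathrm{root})=\alpha(C)-\sum_{J'}\alpha_{J'}(C),
\end{equation}
where in each formula $v_{J'}$ runs over the vertices of $\Sigma^+$ whose parent
is the vertex on the left.

Now let $f,f',g$ be distinct flags at a vertex $v$ of $\Sigma^+$. Consider the
relation $\kl{sf}{f'g}=\kl{sf'}{fg}$ on $C(v)$. The terms with $A=\{s,f\}$ and
$A=\{s,f'\}$ are $\pm C(f)$ and $\pm C(f')$. In any other term, either the
vertex carrying $s$ stays stable when $s$ and $\bar s$ are forgotten, or the
term lies in $Z$. So all other terms are in the image of $\Psi$, and
\[
C(f)\equiv\pm C(f')\pmod{\operatorname{im}\Psi}.
\]
The two flags of an edge give the same stratum, so this congruence propagates
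through the tree. For a disc block, the root has a flag with $C(f)=0$. For the
other blocks, $C(t)=\beta(C)$ is in the image. Hence every $C(f)$ is in the
image.

\smallskip\noindent{\it Step 3: proof of (a).}
Steps 1 and 2 show that $\Psi$ and $\cG(U)\to\HB_*(U)$ are isomorphisms of free
groups. In particular $\HB_*(P^*)\to\HB_*(U)$ is onto, so the sequence
\[
0\to\HB_*(Z)\to\HB_*(P^*)\to\HB_*(U)\to0
\]
is exact. It receives a map from the exact sequence
$\cG(Z)\to\cG(P^*)\to\cG(U)\to0$. The outer maps are isomorphisms, by induction
in the case of $Z$. This gives (a).

\smallskip\noindent{\it Step 4: proof of (b).}
Here $Z$ is empty. By induction, the source of $\Psi$ has a basis consisting of
the normal strata of $P$ and the products of normal strata in the $D_J$. The
formulas \eqref{eq_triang} are triangular with respect to inclusion of the sets
$J$. So the following strata form a basis of $\cG(P^*)$:
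\begin{itemize}
\item $C(\mathrm{root})$, and for a complex block also $C(\infty)$, with $C$
normal in $P$;
\item $C(v_J)$, with $C$ a product of normal strata of $P/J$ and
$\cmod{J\cup\{\infty\}}$.
\end{itemize}
These are exactly the normal strata of $P^*$. Indeed, $s$ has the largest
number, so it cannot be a child of a good binary vertex. A normal stratum
therefore has the form $C(\mathrm{root})$, $C(\infty)$ or $C(v_J)$. In each of
these forms, $s$ changes no other index and, as a sibling, violates no
condition. Its only effect is that, in the last two forms, no condition is
imposed on $v_J$ or on the old root beyond those in the list: $v_J$ has at
least three children, and the only sibling of the old root is $s$.
\end{proof}

\section{Graph homology}\label{sec_graph}

Each Keel relation lies in one open part. Proposition \ref{prop_blocks}(a)
therefore gives
\begin{equation}\label{eq_E1}
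\cG=\bigoplus_O\cG(O)\cong\bigoplus_p H_*(X_p,X_{p+1}).
\end{equation}
The right side is the first page of the spectral sequence of the filtration
$\{X_p\}$. Since $\dd$ adds exactly one real edge, the map from $\cF$ to this
page takes $\dd$ to $d^1$. Its kernel is $I$. Hence $\dd I\subset I$, and
\eqref{eq_E1} is an isomorphism of complexes.

\begin{lem}\label{lem_compare}
Let $\cB\subset\cF$ be a subcomplex which is graded by the number of real
edges. If $\cB\to\cG$ is a quasi-isomorphism, then so is $\cB\to C_*(X)$.
\end{lem}

\begin{proof}
The inclusion $\cB\to C_*(X)$ respects the finite filtrations by the number of
real edges. On first pages it is the map $\cB\to\cG$. So it is an isomorphism
on second pages, and hence on homology.
\end{proof}

Consider the strata of type 1 in which every real vertex has a real flag, and
let $\cN\subset\cF$ be the span of the normal ones. A face of such a stratum is
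again of this kind, and it has the same bubbles. Normality depends only on the
bubbles. Therefore {\it $\cN$ is a subcomplex of $\cF$.}

\subsection{The case $\fix\ne\emptyset$}

\begin{thm}\label{thm1}
If $\fix\neq\emptyset$, then $H_*(X)\cong H_*(\cN)\cong H_*(\cG)$.
\end{thm}

\begin{proof}
All curves have type 1, and every real vertex has a real flag. So $\cN\to\cG$
is an isomorphism by Proposition \ref{prop_blocks}(b). Apply Lemma
\ref{lem_compare}.
\end{proof}

\subsection{The case $\fix=\emptyset$}
We need the following known fact \cite{c1,gz}. A proof is included for
completeness.

\begin{lem}\label{lem_orient}
If $\fix=\emptyset$, then $X$ is orientable.
\end{lem}

\begin{proof}
Let $|\BS|=2k$. The form
$\prod_{i=1}^k dz_i\wedge dz_{\bar\imath}/(z_i-z_{\bar\imath})^2$ is invariant
under $PGL_2(\C)$. Dividing by the volume form of this group gives a nowhere
vanishing holomorphic volume form $\omega$ on the space of smooth curves. The
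real structure takes $\omega$ to $\pm\bar\omega$, so a constant multiple of
$\omega$ orients the top strata of $X$.

Suppose that the points of $J\subset\BS$ collide at scale $t$, and that $J$
contains $m$ conjugate pairs. Then $\omega$ behaves like $t^{|J|-2-2m}\,dt$.
Along a wall of type 1 we have $|J|=2m$, so the order is even and the
orientation extends across the wall. Along every wall of type 3 the order is
$k-2$. These walls are exactly the ones that separate type 1 from type 2. So it
remains only to reverse the orientation on the type 2 locus when $k$ is odd.
\end{proof}

\begin{thm}\label{thm2}
If $\fix=\emptyset$, then $H_*(X)\cong H_*(\cG)$.
\end{thm}

\begin{proof}
As a group, $\cG=\cG'\oplus\cG^1\oplus\cG^2\oplus\cG^3$. Here $\cG'$ is spanned
by the type 1 strata with a real edge, $\cG^1$ by the remaining type 1 strata,
and $\cG^2$ and $\cG^3$ by the strata of types 2 and 3. By Proposition
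\ref{prop_blocks}, $\cN$ maps isomorphically onto $\cG'$, and $\cG^2$ is free.

Let $C$ be a type 2 stratum with real vertex $v$. The closure of the locus of
all real curves with the same dual tree is a product of $\rmod{\BF(v)}$ and
complex blocks. By Lemma \ref{lem_orient} it carries a fundamental cycle, equal
to $C$ plus a combination of type 1 strata without real edges. So a homogeneous
basis of $\cG^2$ lifts to cycles of $\cF$ that involve no real edge. Let $\cZ$
be their span, and put $\cB=\cN\oplus\cZ$.

The map $\cB\to\cG$ is injective. Its cokernel is the two-term complex
$\delta\colon\cG^1\to\cG^3$, where $\delta$ is the type 3 part of $\dd$. By Lemma
\ref{lem_compare}, it suffices to show that $\delta$ is bijective.

A type 1 stratum $C$ without real edges has exactly one face of type 3, reached
when all special points in one half of the real component collide. The
coefficient of this face is $\pm1$, because its other side has type 2. Thus
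$\delta$ matches the generators of $\cG^1$ and $\cG^3$ bijectively. It also
commutes with the insertion of non-real edges. Each Keel relation on $\delta C$
is therefore the image of the relation on $C$ with the same flags, where the
flag $\infty$, if it occurs, is replaced by any flag in the opposite half.
Hence $\delta$ is bijective.
\end{proof}

Theorems \ref{thm1} and \ref{thm2} together prove the theorem stated in the
introduction.

\section{Ceyhan's relations}\label{sec_printed}

At non-real vertices, the Keel relations are the relations $\fR$-2 and $\fS$-3
of \cite{c2}. Now let $v$ be a real vertex with a real flag $f$. For flags $a,b$
in the same half of $v$, put
\[
\Delta_{ab}C=\sum_{J\ni a,b}C\cdot J,
\]
where $J$ runs over sets of flags in that half. For any other two flags put
$\Delta_{ab}C=0$. Then the Keel relations at $v$ are equivalent to the relations
$\Delta_{ab}C=0$, which have the form of the linear relations of De Concini and
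Procesi \cite{dp}. Indeed,
$\Delta_{ab}C=\kl{ab}{\bar af}_C-\kl{a\bar a}{bf}_C$ for $a,b$ in the same half,
and conversely
\[
\kl{ab}{cd}_C-\kl{ac}{bd}_C=(\Delta_{ab}+\Delta_{cd}-\Delta_{ac}-\Delta_{bd})C .
\]

The Cardy relation $\fR$-1 of \cite{c2} instead equates $\Delta_{ab}C$ with a
second sum. That sum runs over the ways of inserting two real edges, one cutting
off $a$ and the other cutting off $b$, while a chosen real flag $f_3$ stays on
the middle vertex. Different choices of $f_3$ give different second sums, and
this creates unwanted relations.

\subsection{Two counterexamples}
In both examples $|\BS|=6$, so $X$ is a closed $3$-manifold and $\chi(X)=0$. Let
$I^{\mathrm{pr}}$ be the span of the relations printed in \cite{c2}. It is
concentrated in degrees $0$ and $1$. We show that the ranks of
$\cF/I^{\mathrm{pr}}$ have positive alternating sum, however the generators are
oriented. No differential on these groups can then have homology $H_*(X)$.

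\begin{ex}\label{ex1}
Let $\BS=\{1,\bar1,2,\bar2,x,y\}$, with $x$ and $y$ fixed. In dimensions
$0,1,2,3$ there are $3,9,8,2$ strata without non-real edges. The other strata
are two arcs, on which $1$ has collided with $2$ or with $\bar2$, and one limit
point of each arc. So $\chi(\cF)=5-11+8-2=0$.

In degree $0$, $\fR$-1 gives two relations, one for each limit point. In degree
$1$ it gives a relation for each of the two top strata and each
$f_3\in\{x,y\}$. Each of these involves exactly one of the two arcs. The two
relations for the same top stratum are independent. Indeed, the stratum whose
three vertices carry, in order, $\{1,\bar1,y\}$, $\{x\}$, $\{2,\bar2\}$ occurs
for $f_3=x$ but not for $f_3=y$. So $I^{\mathrm{pr}}_1$ has rank at least $3$,
and
\[
\chi(\cF/I^{\mathrm{pr}})\ge 0-2+3=1 .
\]
\end{ex}

\begin{ex}\label{ex2}
Let $\BS$ consist of three conjugate pairs. The numbers of strata are as
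follows.
\[
\begin{array}{l|cccc}
\text{dimension}&0&1&2&3\\ \hline
\text{type 1, no non-real edge}&1&3&6&4\\
\text{type 1, with non-real edges}&6&12&0&0\\
\text{type 2}&0&6&0&1\\
\text{type 3}&12&0&4&0
\end{array}
\]
Thus $\chi(\cF)=19-21+10-5=3$. In degree $0$, $\fS$-1.2 gives six relations, and
$\fS$-3 has rank two on each of the four type 3 spheres. So
$I^{\mathrm{pr}}_0$ has rank at most $14$.

In degree $1$ the relations have two terms. Those of $\fS$-1.1 identify, up to
sign, all twelve type 1 arcs with non-real edges. Those of $\fS$-2 identify all
six type 2 arcs. So $I^{\mathrm{pr}}_1$ has rank at least $11+5$, and
\[
\chi(\cF/I^{\mathrm{pr}})\ge3-14+16=5 .
\]
On the type 2 arcs, the Keel relations are instead three-term relations, the
restrictions of those in \cite{gz,cgz}.
\end{ex}

\subsection{Keeping the Cardy terms}
Suppose that $\sigma$ fixes a label $r$. Let $a,b$ be flags in the same half of
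a real vertex $v$ of an oriented stratum $C$. Let $f$ be the flag at $v$ that
leads to $r$.

Consider the corners of $C$ obtained by inserting two real edges $e_a,e_b$ at
$v$. The edge $e_a$ separates $a$ from $b$ and $r$, and $e_b$ separates $b$ from
$a$ and $r$. We require that $f,e_b,e_a$ occur in this order along the oriented
boundary of the half containing $a$ and $b$. Orient each corner so that the
inward coordinates $(t_{e_a},t_{e_b})$ complete its orientation to that of $C$.
Let $\kappa_{ab}C$ be the sum of these corners. Put $\kappa_{ab}C=0$ if $a,b$ do
not lie in the same half of the same real vertex.

Then $\Delta_{ab}C-\kappa_{ab}C$ is the relation $\fR$-1 with $f_3=f$, with its
signs made explicit and its second sum restricted to one of the two cyclic
orders.

For each non-normal collection of bubbles, choose a binary vertex $w$ that is
not good. Let $a,b$ be its children, with $a$ of smaller index. An oriented
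stratum $C'$ with these bubbles can be written uniquely as $C\cdot\{a,b\}$.
Define
\[
\rho(C')=
\begin{cases}
\Delta_{ab}C-\kappa_{ab}C&\text{if the parent of $w$ is real},\\
\kl{ab}{cg}_C-\kl{ac}{bg}_C&\text{otherwise}.
\end{cases}
\]
In the second case, $c$ is the sibling of $w$ of least index, and $g$ is the
flag of the parent that leads towards the real vertices. Let $I'$ be the span of
all the $\rho(C')$.

\begin{thm}\label{thm_cardy}
If $\fix\ne\emptyset$, then $I'$ is a subcomplex of $\cF$, and
$H_*(X)\cong H_*(\cF/I')$.
\end{thm}

\begin{proof}
Inserting a non-real edge commutes with $\dd$. So does $\kappa_{ab}$. Indeed, a
term of $\dd\kappa_{ab}C$ is a corner with three new real edges $e_a,e_b,e$. If
$e$ separates $a$ from $b$, then it is a second edge of the same kind as $e_a$
or $e_b$. Exchanging these two edges gives another term with the opposite sign.
The remaining terms are those of $\kappa_{ab}\dd C$. Since the faces of $C'$
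have the same bubbles as $C'$, we get $\dd\rho(C')=\rho(\dd C')$.

Give a tail with number $i$ the weight $2^{-i}$. Give a non-real edge the total
weight of the tails it cuts off from the real vertices, and a stratum the total
weight of its non-real edges. Among disjoint sets of tails in a bubble, smaller
index means greater weight. In the second case of the definition, $c$ has
smaller index than $b$, because $w$ is not good. So in both cases $\rho(C')$ is
$C'$ plus terms that have more real edges, or equally many real edges and
greater weight.

By triangularity, $\cF=\cN\oplus I'$ as complexes. Hence $\cF/I'\cong\cN$, and
Theorem \ref{thm1} completes the proof.
\end{proof}

\end{document}
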